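\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{Thm}{Theorem}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\epsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cW}{\mathcal W}
\newcommand{\bp}{\mathbf p}
\newcommand{\fh}{\mathfrak h}
\newcommand{\wt}{\widetilde}
\newcommand{\nop}[1]{{:}#1{:}}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ch}{ch}
\allowdisplaybreaks

\begin{document}
\title{Virasoro constraints and polynomial recursion for arbitrary Hodge integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Virasoro constraints built from the standard operators of a free field are known for linear Hodge integrals and for Calabi--Yau triple Hodge integrals. We obtain such constraints for all Hodge integrals. After a linear change of variables and multiplication by a Gaussian factor, every Hodge partition function is a highest weight vector for one fixed representation of the Virasoro algebra by twisted bosons. Up to any given genus, one ordinary boson is enough. We then decide when finitely many bosons suffice in all genera. For a product of Chern polynomials of the Hodge bundle, this happens exactly when the weights are odd in number, commensurable and Calabi--Yau. The constraints are equivalent to a polynomial recursion whose kernel comes from the Gamma function. Finally, for the weights of an integral factorial ratio of height one, they extend to $\cW$-constraints of type $ADE$.
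\end{abstract}

\section{Introduction}
Write $\overline M_{g,n}$ for the moduli space of stable curves, $\psi_i$ for the cotangent line classes, and $\lambda_j$, $\ch_j$ for the Chern classes and Chern characters of the Hodge bundle. By a {\bf Hodge class} we mean
$$\Omega=\exp\Big(-\sum_{k\ge1}(2k-2)!\,\sigma_k\ch_{2k-1}\Big),\qquad \sigma_k\in\C .$$
Since $\ch_{2k}=0$ for $k>0$ \cite{Mu}, these classes encode all Hodge integrals. The main examples are the products
\begin{equation}\label{product}
\Omega=\Lambda(w_1)\cdots\Lambda(w_N),\qquad \Lambda(w)=\sum_j(-w)^j\lambda_j,
\end{equation}
for which $\sigma_k=\sum_i w_i^{2k-1}$. As $\Lambda(w)\Lambda(-w)=1$, we always assume that $N\ge1$ and $w_i+w_j\neq0$ for all $i,j$. The weights $w_i$ are {\bf Calabi--Yau} if $\sum_i 1/w_i=0$. The Hodge partition function is
$$Z=\exp\sum_{g\ge0}\eps^{2g-2}F_g,\qquad F_g=\sum_{n,d_i}\frac{t_{d_1}\cdots t_{d_n}}{n!}\int_{\overline M_{g,n}}\Omega\,\psi_1^{d_1}\cdots\psi_n^{d_n}.$$
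We put $\wt t_n=t_n-\delta_{n,1}$ and $\partial_n=\partial/\partial t_n$.

Guo and Wang \cite{GW} treated the case $N=1$. In Kazarian's KP variables $q_j$ \cite{Ka}, they expressed the Virasoro constraints as explicit infinite combinations of the standard operators $L_n$ and of derivatives. For $n\ge1$,
\begin{equation}\label{Ln}
L_n=\sum_{j}(j+n)q_j\frac{\partial}{\partial q_{j+n}}+\frac12\sum_{a+b=n}ab\frac{\partial^2}{\partial q_a\partial q_b}.
\end{equation}
They also proved that these constraints, with the dilaton equation, are equivalent to the polynomial recursion of Mulase and Zhang \cite{MZ}. Alexandrov extended the constraints to Calabi--Yau triples \cite{A3}. He also showed that the identification of Givental's operator with an element of the Heisenberg--Virasoro group, which underlies both results, exists only for that two-parameter family \cite{A1}. For Calabi--Yau triples with rational ratios, Liu, Yang, Zhang and Zhou \cite{LYZZ}, following \cite{DLYZ}, found other variables in which each constraint is a single Virasoro operator of a twisted free field. For a general class $\Omega$, constraints are obtained by conjugating those of the Kontsevich--Witten function \cite{Zh,A4,XW} (see \cite{GZ} for spectral curves), but the resulting operators depend on $\Omega$ in a complicated way.

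In this paper we give constraints in the standard form with no restriction on $\Omega$. The class enters through the {\bf kernel}
\begin{equation}\label{kernel}
\kappa_m(s)=s\Big(1-\frac ms\Big)^{1/2}\frac{R(s-m)}{R(s)},\qquad
\log R(s)=\sum_{k\ge1}\frac{B_{2k}\,\sigma_k}{2k(2k-1)}s^{1-2k}.
\end{equation}
This is a Laurent series in $1/s$ whose coefficients are polynomials in $m$. For the class (\ref{product}), $R$ is the product of the normalized Stirling series of the functions $\Gamma(s/w_i)$.

A {\bf twist} is a vector space $E$ with a nondegenerate symmetric form and an operator $K$ such that $K+K^*=1$. We use two kinds.
\begin{itemize}
\item In a \emph{finite} twist, $\dim E<\infty$ and the eigenvalues of $K$ lie in the strip $0<\re s<1$.
\item The \emph{universal} twist has a basis $e_\alpha$, $\alpha\in\frac12+\sqrt{-1}\,\Z$, with $Ke_\alpha=\alpha e_\alpha$ and $(e_\alpha,e_{\alpha'})=\delta_{\alpha+\alpha',1}$. Here vectors are allowed to be infinite sums with rapidly decreasing coefficients.
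\end{itemize}
Take scalar variables $x,p_1,p_2,\dots$ and $E$-valued variables $\bp_0,\bp_1,\dots$, with gradients $\nabla_0,\nabla_1,\dots$. The Virasoro operators of one untwisted and $\dim E$ twisted bosons are
\begin{align*}
\cL_0&=\sum_{j\ge1}jp_j\frac{\partial}{\partial p_j}+\sum_{j\ge0}\big((K+j)\bp_j,\nabla_j\big)+\frac{x^2}{2\eps^2},\\
\cL_m&=x\frac{\partial}{\partial p_m}+\sum_{j\ge1}jp_j\frac{\partial}{\partial p_{j+m}}+\sum_{j\ge0}\big((K+j)\bp_j,\nabla_{j+m}\big)\\
&\qquad+\frac{\eps^2}2\Big(\sum_{i+j=m}\frac{\partial^2}{\partial p_i\partial p_j}+\sum_{i+j=m-1}(\nabla_i,\nabla_j)\Big),\qquad m\ge1.
\end{align*}
They satisfy $[\cL_m,\cL_n]=(m-n)\cL_{m+n}$. If $K$ has simple eigenvalues $\alpha$, choose eigenvectors with $(e_\alpha,e_{\alpha'})=\delta_{\alpha+\alpha',1}$ and write $\bp_j=\sum_\alpha p_{\alpha+j}e_\alpha$. The variables $p_k$ are then indexed by the set $I$ of all positive integers and all $\alpha+j$, and for $m\ge1$
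\begin{equation}\label{diag}
\cL_m=x\frac{\partial}{\partial p_m}+\sum_{k\in I}kp_k\frac{\partial}{\partial p_{k+m}}+\frac{\eps^2}2\sum_{a+b=m}\frac{\partial^2}{\partial p_a\partial p_b}.
\end{equation}

We say that a vector $e$ of a twist {\bf represents} $\Omega$ if
\begin{equation}\label{rep}
\kappa_1(s)=s-\frac12-\sum_{n\ge0}(e,K^ne)\,s^{-n-1}.
\end{equation}
In that case we define
$$\rho(s)=s-\frac12-\big(e,(s-K)^{-1}e\big),\quad \gamma_j(s)=\prod_{l=1}^j\frac{\rho(s+l)}{s+l-1},\quad c_j=\rho(1)\gamma_{j-1}(1).$$
To a function $f$ holomorphic for $\re s>0$ we attach the linear form
$$p[f]=\sum_{j\ge1}c_jf(j)\,p_j+\sum_{j\ge0}\big(e,\gamma_j(K)f(K+j)\bp_j\big).$$
When the $\wt t_n$ are linear forms in other variables, a {\bf base point} is a point with finitely many nonzero coordinates at which $t_0=t_1=0$. Each $F_g$ has a Taylor expansion at such a point (Sect.~\ref{Sec2}).

\begin{Thm}\label{main}
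Let $\Omega$ be any Hodge class.
\begin{enumerate}[(a)]
\item Some vector of the universal twist represents $\Omega$.
\item Let $e$ represent $\Omega$ in any twist, and put
\begin{equation}\label{subst}
\wt t_n=p[s^n]+\delta_{n,0}\,x,\qquad A=\frac12(p\otimes p)\Big[\frac1{s+s'}\Big]+x\,p\Big[\frac1s\Big].
\end{equation}
The forms $\wt t_n$ are linearly independent, and at every base point the function $\wt Z=e^{A/\eps^2}Z$ satisfies
\begin{equation}\label{constraints}
\cL_m\wt Z=\frac{\sigma_1}{24}\delta_{m,0}\,\wt Z,\qquad m\ge0 .
\end{equation}
\end{enumerate}
\end{Thm}
Thus the same operators serve for all Hodge classes. For the universal twist, the infinite sums in Eq.~(\ref{constraints}) converge absolutely in each Taylor coefficient. For Calabi--Yau triples with rational ratios, part (b) recovers the constraints of \cite{LYZZ}. We prove Theorem~\ref{main} in Sect.~\ref{Sec31}.

If the genus is bounded, the one-boson operators (\ref{Ln}) used in \cite{GW} are sufficient, and each constraint is just one of them.

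\begin{Cor}\label{oneboson}
Let $h\ge2$, and take the twist with simple eigenvalues $\frac1h,\dots,\frac{h-1}h$. Every Hodge class agrees in genus $g\le h/2$ with a class represented in this twist. For the latter class,
$$L_{hm}\wt Z=0,\qquad m\ge1,$$
where $p_{j/h}=\eps\sqrt h\,q_j/j$, and the first sum in Eq.~(\ref{Ln}) includes the zero mode $q_0=\sqrt h\,x/\eps$.
\end{Cor}

One would like to have finitely many bosons in all genera at once. This is false in general, and we can determine exactly when it holds. Call $\Omega$ {\bf of finite type} if, for some finite twist, there are linearly independent linear forms $\wt t_n$ and a quadratic form $A$ such that, at some base point, $e^{A/\eps^2}Z$ is annihilated by $\cL_1$ and by $\cL_0-c$ for some $c\in\C$. The forms must not depend on $\eps$. They are otherwise arbitrary, and may be infinite sums.

\begin{Thm}\label{finite}
\begin{enumerate}[(a)]
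\item A class $\Omega\ne1$ is of finite type if and only if, for some $\mu\neq0$, the series $\kappa_\mu(\mu s)$ is a rational function of $s$ whose poles lie in $0<\re s<1$.
\item The product (\ref{product}) is of finite type if and only if $N$ is odd, all ratios $w_i/w_j$ are rational, and $\sum_i1/w_i=0$.
\end{enumerate}
\end{Thm}
In particular, linear Hodge integrals are not of finite type. The quintuple Hodge integrals of Calabi--Yau fivefolds \cite{GPS} are of finite type whenever their weights are commensurable. The proof, in Sect.~\ref{Sec4}, uses the following description of all quadratic constraints. Here $V_n$ denotes the conjugated Kontsevich--Witten operator, defined in Eq.~(\ref{Vn}).

\begin{Prop}\label{complete}
Let the $\wt t_n$ be linearly independent linear forms in some variables $y$, and expand at a base point. Suppose that $Z$ is annihilated by
$$\cD=\eps^{-2}Q(y)+\sum_n\ell_n(y)\partial_n+\eps^2\sum_{i,j}b_{ij}\partial_i\partial_j+c,$$
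where $Q$ is a quadratic form, the $\ell_n$ are linear forms and $b_{ij},c\in\C$. Then $\cD=\sum_{n\ge-1}a_nV_n$ for some $a_n\in\C$.
\end{Prop}

Next we turn to the recursion. For $2g-2+n>0$ consider the polynomials
\begin{equation}\label{H}
H_{g,n}(k_1,\dots,k_n)=\int_{\overline M_{g,n}}\frac{\Omega}{\prod_i(1-k_i\psi_i)},
\end{equation}
and set $H_{0,1}(k)=k^{-2}$ and $H_{0,2}(k_1,k_2)=(k_1+k_2)^{-1}$. The symbol $[s^{-1}]$ extracts the coefficient of $s^{-1}$ in the expansion at $s=\infty$.

\begin{Thm}\label{equiv}
Fix $\Omega$ and a vector representing it. Let $H_{g,n}$, for $2g-2+n>0$ and $n\ge1$, be any symmetric polynomials of degree at most $3g-3+n$. Let $Z$ be the partition function formed from their coefficients. The following are equivalent.
\begin{enumerate}[(a)]
\item For all $g,n\ge0$, with $L=\{1,\dots,n\}$, and identically in $m$,
\begin{multline}\label{recursion}
[s^{-1}]\,\kappa_m(s)\Big(H_{g-1,n+2}(s,m-s,k_L)\\
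+\sum_{\substack{g_1+g_2=g\\ L_1\sqcup L_2=L}}H_{g_1,|L_1|+1}(s,k_{L_1})\,H_{g_2,|L_2|+1}(m-s,k_{L_2})\Big)=0 ,
\end{multline}
where the unstable terms are included.
\item $V_nZ=0$ for all $n\ge-1$.
\item The constraints (\ref{constraints}) hold.
\item The $H_{g,n}$ are the Hodge polynomials (\ref{H}).
\end{enumerate}
\end{Thm}

Our last result shows that for special weights the Virasoro algebra is only a part of the symmetry. Suppose that $w_i=1/a_i$, where
\begin{equation}\label{cheb}
a_i\in\Z,\quad \sum_ia_i=0,\quad\sum_i\sgn a_i=1,\quad
\frac{\prod_{a_i<0}(|a_i|n)!}{\prod_{a_i>0}(a_in)!}\in\Z\ \text{ for all }n\ge0 .
\end{equation}
Up to a common factor, the solutions form three infinite families and $52$ sporadic cases \cite{Bo}.

\begin{Thm}\label{W}
Under the conditions (\ref{cheb}), $\Omega$ is represented in a finite twist $E$ with the following property. The space $\C\oplus E$ is spanned by a simply laced root system $\Delta$, and $\wt Z$ is a highest weight vector for the $\cW$-algebra of $\Delta$. That is, all positive modes annihilate $\wt Z$ and all zero modes act on it by scalars.
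\end{Thm}
For example, the quintuple Hodge integrals of
$$\Lambda(\tfrac16)\Lambda(\tfrac1{10})\Lambda(\tfrac1{15})\Lambda(-\tfrac1{30})\Lambda(-1)$$
satisfy the $\cW$-constraints of type $E_8$. Theorems~\ref{equiv} and~\ref{W} are proved in Sect.~\ref{Sec5} and Sect.~\ref{Sec6}.

\section{The partition functions and their relations}\label{Sec2}
By the dimension constraint, each $F_g$ lies in the ring $\C[t_2,t_3,\dots][[t_0,t_1]]$. Elements of this ring can be re-expanded at any point with $t_0=t_1=0$. Substituting linearly independent linear forms and expanding at a base point is therefore well defined and injective. An equation $\cD Z=0$ always means that $Z^{-1}\cD Z$ vanishes in each order of $\eps$.

We use the field $J(s)=\sum_{j\in\Z}J_js^j=J_+(s)+J_-(s)$, where
$$J_+(s)=\eps\sum_{n\ge0}s^n\partial_n,\qquad J_-(s)=\eps^{-1}\sum_{n\ge0}(-1)^n\wt t_n\,s^{-n-1}.$$
Its modes satisfy $[J_i,J_j]=(-1)^i\delta_{i+j,-1}$. Normal ordering puts derivatives on the right. For an odd series $f(s)$ let
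$$Q_f=\tfrac12[s^{-1}]\,f(s)\nop{J(s)J(-s)},\qquad\text{so that}\qquad [Q_f,J(s)]=f(s)J(s).$$
Let $Z_K$ be the partition function of $\Omega=1$. Mumford's theorem, in the form given in \cite{FP,Gi}, states that
\begin{equation}\label{FP}
Z=e^WZ_K,\qquad W=-Q_{\log R}.
\end{equation}
By the Witten--Kontsevich theorem \cite{Ko,DVV}, $Z_K$ is annihilated, for $n\ge-1$, by
\begin{multline*}
V_n^K=\sum_j\frac{(2j+1)!!}{2^{n+1}(2j-2n-1)!!}\wt t_{j-n}\partial_j
+\frac{\eps^2}2\sum_{i+j=n-1}\frac{(2i+1)!!(2j+1)!!}{2^{n+1}}\partial_i\partial_j\\
+\delta_{n,-1}\frac{t_0^2}{2\eps^2}+\frac{\delta_{n,0}}{16}.
\end{multline*}
Hence $Z$ is annihilated by
\begin{equation}\label{Vn}
V_n=e^WV_n^Ke^{-W},\qquad V(m)=\sum_{n\ge-1}\frac{m^{n+1}}{(n+1)!}V_n ,
\end{equation}
and $[V_n,V_l]=(n-l)V_{n+l}$. For $\Omega=\Lambda(u^2)$ and $\eps=1$, the operators $2^{n+1}V_n$ are the constraints of \cite{GW} in the variables $t$.

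The combination $V(m)$ was introduced in \cite{DLYZ}. The next lemma restates, for a general class, a quantization formula of \cite[Sect.~2]{LYZZ}.

\begin{Lem}\label{closed}
We have $V(m)=-\frac12[s^{-1}]\,\kappa_m(s)\big(\nop{J(s)J(m-s)}+\frac1m\big)$.
\end{Lem}
\begin{proof}
Denote the right hand side by $V'(m)$. Its constant term is $m/16-\sigma_1/24$, since
$$\kappa_m(s)=s-\frac m2+\Big(\frac{\sigma_1m}{12}-\frac{m^2}8\Big)s^{-1}+\cdots.$$
For $\Omega=1$ we have $\kappa_m(s)(m-s)^j=(-1)^js^{j+1}(1-m/s)^{j+1/2}$. So the coefficients of $\wt t_i\partial_j$ and of $\frac12\eps^2\partial_i\partial_j$ in $V'(m)$ are
$$\binom{j+1/2}{j-i+1}m^{j-i+1}\qquad\text{and}\qquad\frac{(2i+1)!!(2j+1)!!}{(i+j+2)!}\Big(\frac m2\Big)^{i+j+2}.$$
The only other non-constant term is $t_0^2/2\eps^2$. This proves the lemma for $\Omega=1$.

In general, $R(s)R(-s)=1$ gives $\kappa_m(m-s)=-\kappa_m(s)$, and therefore
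$$[V'(m),J(s)]=\kappa_m(-s)J(s+m)=-s\Big(1+\frac ms\Big)^{1/2}\frac{R(s)}{R(s+m)}J(s+m).$$
Since $e^WJ(s)e^{-W}=J(s)/R(s)$, the case $\Omega=1$ shows that $V(m)$ has the same commutator with $J(s)$. So $V'(m)-V(m)$ is a constant. It equals the coefficient of $\eps^0$ in $Z^{-1}V'(m)Z$ at $t=0$. As $H_{1,1}(k)=(k-\sigma_1)/24$, this coefficient is
$$-[s^{-1}]\,\kappa_m(s)s^{-2}H_{1,1}(m-s)+\frac m{16}-\frac{\sigma_1}{24}=0.\qedhere$$
\end{proof}

We need two more properties of the kernel. For an integer $m\ge1$, the definition (\ref{kernel}) gives the telescoping product
\begin{equation}\label{telescope}
\kappa_m(s)=\frac{\kappa_1(s)\kappa_1(s-1)\cdots\kappa_1(s-m+1)}{(s-1)(s-2)\cdots(s-m+1)}.
\end{equation}
Moreover, $\kappa_1$ is odd in $u=s-\frac12$, and
\begin{equation}\label{triangular}
\kappa_1=u+\sum_{k\ge1}d_ku^{1-2k},\qquad d_k-\frac{B_{2k}}{2k}\sigma_k\in\mathbb Q[\sigma_1,\dots,\sigma_{k-1}].
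\end{equation}
Hence the $d_k$ are coordinates on the set of Hodge classes. In these coordinates, Eq.~(\ref{rep}) reads
\begin{equation}\label{moments}
\big(e,(K-\tfrac12)^{2k-2}e\big)=-d_k,\qquad k\ge1,
\end{equation}
because the odd powers of $K-\frac12$ are skew.

\section{Virasoro constraints}\label{Sec3}
\subsection{Proof of Theorem \ref{main}}\label{Sec31}
For (a), Lemma~\ref{momentlemma} in Appendix A.1 gives a rapidly decreasing even sequence $(b_n)_{n\in\Z}$ with $\sum_nb_nn^{2k-2}=(-1)^kd_k$. For $\alpha=\frac12+\sqrt{-1}\,n$ choose $c_\alpha=c_{1-\alpha}$ with $c_\alpha^2=b_n$. Then $e=\sum c_\alpha e_\alpha$ satisfies Eq.~(\ref{moments}).

The linear independence in (b) is proved in Appendix A.2. For the constraints, we show that on functions of $t$
\begin{equation}\label{key}
e^{-A/\eps^2}\cL_me^{A/\eps^2}=V(m)+\frac{\sigma_1}{24}\delta_{m,0}.
\end{equation}
Write $\Xi_m$ for the first order part of $\cL_m$. For $m=0$ we have $\Xi_0p[f]=p[sf]$. Thus $\Xi_0\wt t_n=\wt t_{n+1}$ and $\Xi_0A+x^2/2=t_0^2/2$, which is Eq.~(\ref{key}).

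Now let $m\ge1$, and put
$$\rho_m(s)=\frac{\rho(s)\rho(s-1)\cdots\rho(s-m+1)}{(s-1)(s-2)\cdots(s-m+1)}.$$
From $K^*=1-K$ we get $\rho(1-s)=-\rho(s)$, and so $\rho_m(m-s)=-\rho_m(s)$. The poles of $\rho_m$ lie in $0<\re s<m$.

\begin{Lem}\label{residue}
If $f$ is a rational function, then $[s^{-1}]\,\kappa_m(s)f(s)$ is the sum of the residues of $\rho_m(s)f(s)$ at all points of $\C$.
\end{Lem}
\begin{proof}
For a finite twist, $\rho_m$ is rational, and its expansion at infinity is $\kappa_m$ by Eq.~(\ref{telescope}). For the universal twist, $\rho(s)$ differs from the series (\ref{rep}), truncated after the term in $s^{-n}$, by
$$-s^{-n}\sum_\alpha\frac{c_\alpha c_{1-\alpha}\,\alpha^n}{s-\alpha}.$$
This is $O(|s|^{-n})$ at distance at least $\frac12$ from the spectrum of $K$. Hence $\kappa_m$ is a uniform asymptotic expansion of $\rho_m$ on the squares with sides $\re s=\pm(l+\frac12)$, $\operatorname{Im}s=\pm(l+\frac12)$, as $l\to\infty$. Integrate over these squares. The sum of residues converges absolutely, because the $c_\alpha$ decrease rapidly.
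\end{proof}

Grouping the factors of $\rho_m$ and using $\rho(s-l)=-\rho(1-s+l)$, we find
\begin{align}
\rho_m(s+i)&=\rho(s)\gamma_i(s)\gamma_j(1-s) &&(i+j=m-1,\ i,j\ge0),\label{id1}\\
\Res_{s=i}\rho_m(s)&=-c_ic_j &&(i+j=m,\ i,j\ge1),\label{id2}\\
\rho_m(-s)&=-s\gamma_m(s),\qquad \rho_m(0)=-c_m.\label{id3}
\end{align}
Write $\cL_m=\Xi_m+\frac12\eps^2\Pi_m$. Let $f,g$ be holomorphic for $\re s>0$, with polynomial growth on vertical lines. We claim that
\begin{align}
\tfrac12\Pi_m\big(p[f]\,p[g]\big)&=-\sum_{0<\re a<m}\Res_{s=a}\rho_m(s)f(s)g(m-s),\label{second}\\
\Xi_m\,p[f]&=-x\rho_m(0)f(m)-p\big[\rho_m(-s)f(s+m)\big].\label{first}
\end{align}
Indeed, the left hand side of Eq.~(\ref{second}) is
$$\sum_{i+j=m}c_ic_jf(i)g(j)+\sum_{i+j=m-1}\big(e,\gamma_i(K)f(K+i)\gamma_j(1-K)g(1-K+j)e\big).$$
By Eq.~(\ref{id2}), the first sum accounts for the integer poles. For $\varphi$ holomorphic in $0<\re s<1$, the number $(e,\varphi(K)e)$ is minus the sum of the residues of $\rho\varphi$ in that strip. So by Eq.~(\ref{id1}), the term $(i,j)$ of the second sum accounts for the poles in $i<\re s<i+1$. Eq.~(\ref{first}) follows from Eq.~(\ref{id3}) and $\gamma_{j+m}(s)=\gamma_j(s)\gamma_m(s+j)$.

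Under the substitution (\ref{subst}), $J_-(s)$ is the expansion at infinity of
$$\eps^{-1}\Big(\frac xs+p\Big[\frac1{s+s'}\Big]\Big),$$
where $p$ acts in the variable $s'$. The coefficient of each variable is a rational function of $s$ with poles in $\re s\le0$.

Let $\delta$ be the derivative in one of the coordinates of $p_j$ or $\bp_j$, and put $\delta[f]=\delta(p[f])$. Then $\delta\wt t_n=\delta[s^n]$ and $\delta A=\eps\,\delta[J_-]$. Therefore, on functions of $t$, conjugation by $e^{A/\eps^2}$ gives
$$\eps\delta\ \longmapsto\ \delta[J],\qquad \eps^2\delta\delta'\ \longmapsto\ \nop{\delta[J]\,\delta'[J]}+(\delta\otimes\delta')\Big[\frac1{s+s'}\Big].$$
Consider the differential
$$\vartheta=\rho_m(s)\Big(\nop{J(s)J(m-s)}+\frac1m\Big)ds .$$
By Eq.~(\ref{second}), the conjugate of $\frac12\eps^2\Pi_m$ is $-\frac12$ times the sum of the residues of $\vartheta$ in $0<\re s<m$. By Eq.~(\ref{first}), the conjugate of $\Xi_m$ is
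$$-\eps^{-1}\Big(x\rho_m(0)J(m)+p\big[\rho_m(-s)J(s+m)\big]\Big).$$
This is minus the sum of the residues of $\vartheta$ in $\re s\le0$, since those come only from the poles of $J_-(s)$. Finally, $\vartheta$ is invariant under $s\mapsto m-s$, so its residues in $\re s\ge m$ have the same sum as those in $\re s\le0$.

Altogether, the conjugate of $\cL_m$ is $-\frac12$ times the sum of all residues of $\vartheta$. By Lemmas~\ref{residue} and~\ref{closed}, applied to each coefficient, it equals $V(m)$. This proves Eq.~(\ref{key}) and Theorem~\ref{main}.

\subsection{Proof of Corollary \ref{oneboson}}
Let $l=\lfloor h/2\rfloor$. The numbers $(\alpha-\frac12)^2$, for $\alpha=1/h,\dots,l/h$, are distinct. By the Vandermonde determinant, we can choose $e=\sum c_\alpha e_\alpha$ with $c_\alpha=c_{1-\alpha}$ so that Eq.~(\ref{moments}) holds for $k\le l$. By Eq.~(\ref{triangular}), $e$ represents a class with the same $\sigma_1,\dots,\sigma_l$ as the given one. The two classes agree in genus $g\le l$, because $\ch_{2k-1}=0$ for $k>g$ \cite{Mu}. Here $I=\frac1h\Z_{>0}$, and the stated rescaling turns Eq.~(\ref{diag}) into $h\cL_m=L_{hm}$.

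\section{Proof of Theorem \ref{finite}}\label{Sec4}
\subsection{All quadratic constraints}
We first prove Proposition~\ref{complete}, in three steps.

\emph{Step 1: the shape of $\cD$.} The genus zero part of $\cD Z=0$ is
$$Q+\sum_n\ell_n\,\partial_nF_0+\sum_{i,j}b_{ij}\,\partial_iF_0\,\partial_jF_0=0.$$
By the dimension constraint, $\partial_n\partial_jF_0$ is divisible by $t_0^{n+j+1}$. Also $\partial_nF_0$ is $t_0^{n+2}$ times a series whose value at the base point is $1/(n+2)!$. Let $v$ be a finitely supported vector on which $\wt t_0,\dots,\wt t_M$ vanish. Differentiating along $v$ gives
$$\partial_vQ+\sum_n\ell_n(v)\,\partial_nF_0\equiv0\pmod{t_0^{M+2}}.$$
The polynomial $\partial_vQ$ has degree at most one, while $\partial_nF_0$ vanishes to order exactly $n+2$. Hence $\partial_vQ=0$, and $\ell_n(v)=0$ for $n<M$. It follows that $Q\in\C t_0^2$ and that $\ell_n$ is a combination of $\wt t_0,\dots,\wt t_{n+1}$. So $\cD$ is an operator in the variables $t$ alone.

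Give $t_n$ the degree $1-n$ and $\eps^2$ the degree $3$. Then $\wt t_i\partial_j$ has degree $j-i$, $\eps^2\partial_i\partial_j$ has degree $i+j+1$, and $t_0^2/\eps^2$ has degree $-1$. We have shown that $\cD$ has only components of degree at least $-1$.

\emph{Step 2: the case $\Omega=1$, with $\cD$ homogeneous of degree $d$.} We show by induction that $\cD\in\C V_d^K$. The operator $[V^K_{-1},\cD]$ annihilates $Z_K$ and has degree $d-1$. If $d=-1$, it is zero by Step 1. If $d\ge0$, it is a multiple of $V^K_{d-1}$. Since $[V^K_{-1},V_d^K]=-(d+1)V^K_{d-1}$, we may subtract a multiple of $V_d^K$ from $\cD$. In either case we may assume that $[V^K_{-1},\cD]=0$.

Write $[\cD,J_j]=f(j)J_{j+d}$. As $[V_{-1}^K,J_j]=-J_{j-1}$, the function $f$ is constant. The Jacobi identity for $\cD,J_j,J_{-1-j-d}$ gives $f=0$ when $d$ is even. In that case $\cD$ is a constant, hence zero. If $d$ is odd, then $\cD=fQ_{s^{-d}}$. For $d=-1$ this is a multiple of $V^K_{-1}$.

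For $d=2k-1>0$, Eq.~(\ref{FP}) shows that $Z_K^{-1}Q_{s^{-d}}Z_K$ is a nonzero multiple of the generating series of the integrals with one insertion of $\ch_{2k-1}$. This series is not zero. Indeed, in genus $k$ we have $(2k-1)!\ch_{2k-1}=\pm\lambda_k\lambda_{k-1}$, and $\int_{\overline M_{k,1}}\psi_1^{k-1}\lambda_k\lambda_{k-1}\ne0$ \cite{GP}. Hence $f=0$.

\emph{Step 3: the general case.} The series $\log Z_K$ has degree zero, and $\log Z-\log Z_K$ has only terms of positive degree. So the lowest component of $\cD$, of degree $d$ say, annihilates $Z_K$. By Step 2 it equals $a_dV_d^K$. The operator $V_d-V_d^K$ has only components of degree greater than $d$. Replace $\cD$ by $\cD-a_dV_d$ and repeat. This proves Proposition~\ref{complete}.

\subsection{Finite twists and rational kernels}
We now prove part (a). Replacing $\sigma_k$ by $\mu^{1-2k}\sigma_k$, that is $w_i$ by $w_i/\mu$, changes $\kappa_1(s)$ into $\kappa_\mu(\mu s)/\mu$. Its effect on $Z$ is the rescaling $t_n\mapsto\mu^{n-1}t_n$, $\eps^2\mapsto\mu^{-3}\eps^2$. The operators $\cL_m$ are unchanged when $\eps$ and all their variables are multiplied by a common factor. Hence this replacement does not affect whether a class is of finite type.

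For sufficiency we may therefore assume that $\kappa_1$ is rational, with poles in the strip. Let $D$ be its denominator, and put
\begin{equation}\label{minimal}
E=\C[s]/(D),\qquad (f,g)=-[s^{-1}]\,\kappa_1(s)f(s)g(1-s),\qquad Kf=sf,\qquad e=1.
\end{equation}
The form is well defined and symmetric because $\kappa_1(1-s)=-\kappa_1(s)$. It is nondegenerate because $D$ is coprime to the numerator. This is a finite twist in which $e$ represents $\Omega$, and Theorem~\ref{main} applies.

Conversely, let $\Omega\neq1$ be of finite type. Conjugate $\cL_0-c$ and $\cL_1$ by $e^{A/\eps^2}$ and restrict them to functions of $t$. We obtain operators $\cD_0$ and $\cD_1$ to which Proposition~\ref{complete} applies. They are thus combinations of the $V_n$, and $[\cD_1,\cD_0]=\cD_1$.

Write $\cD_0=\sum a_nV_n=a(V(m))$, where $a$ is the linear functional on $\C[m]$ sending $m^{n+1}/(n+1)!$ to $a_n$. The operator $\cD_0$ has no second order part. By Lemma~\ref{closed}, $a$ therefore vanishes on
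$$\mathfrak J=\big\{[s^{-1}]\,\kappa_m(s)P(s,m):\ P\in\C[s,m]\big\}.$$
This is an ideal of $\C[m]$. It is contained in $(m)$, since $\kappa_0=s$. There are three possibilities.
\begin{itemize}
\item $\mathfrak J\subset(m^2)$. Then $\partial_m\kappa_m|_{m=0}=-\frac12-s(\log R)'(s)$ has no negative powers of $s$. This forces $\Omega=1$, which is excluded.
\item $\mathfrak J\subset(m-\mu)$ for some $\mu\ne0$. Then $\kappa_\mu(s)=s-\mu/2$, and we are done.
\item $\mathfrak J=(m)$. Then $\cD_0$ is a multiple of $V_{-1}$.
\end{itemize}
Consider the last case. The $\eps^{-2}$ part of $\cD_0$ is $\Xi_0A+x^2/2$. It is not zero, as one sees by setting all variables except $x$ to zero. So $\cD_0=\mu^{-1}V_{-1}$ for some $\mu\ne0$, and in particular $\wt t_n=(\mu\Xi_0)^n\wt t_0$. The relation $[\cD_1,\cD_0]=\cD_1$, together with $[V_n,V_{-1}]=(n+1)V_{n-1}$, gives $\cD_1=\nu V(\mu)$ for some $\nu\in\C$.

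Let $e=\nabla_0\wt t_0$, so that $\nabla_0\wt t_n=(\mu K^*)^ne$. The second order part of $\cL_1$ is $\frac12\eps^2(\nabla_0,\nabla_0)$. Comparing the coefficients of $\partial_n\partial_0$ in $\cD_1=\nu V(\mu)$, we get
$$-\nu\,[s^{-1}]\,\kappa_\mu(s)s^n=\mu^n(e,K^ne),\qquad n\ge0.$$
If $\nu\ne0$, then $\kappa_\mu(\mu s)$ is rational with poles among the eigenvalues of $K$, as required.

It remains to exclude $\nu=0$. In that case $\Xi_1v+(\nabla_0A,\nabla_0v)=0$ for every $v$ in the span of the $\wt t_n$. Take $v=\chi(\Xi_0)\wt t_0$, where $\chi$ is the characteristic polynomial of $K^*$. Then $\nabla_0v=0$, so $\Xi_1v=0$. The operator $\Xi_1$ acts by
$$p_1\mapsto x,\qquad p_{j+1}\mapsto jp_j,\qquad \bp_{j+1}\mapsto(K+j)\bp_j .$$
Hence $v$ involves no $p_j$ or $\bp_j$ with $j\ge1$. For such $j$, both $\chi(j)$ and $\chi(K^*+j)$ are invertible, so the same is true of $\wt t_0$, and then of every $\wt t_n$. This contradicts linear independence, and (a) is proved.

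\subsection{Products of Chern polynomials}
After the rescaling above, part (b) reduces to the following lemma. For sufficiency, choose $\mu$ so that all $a_i=\mu/w_i$ are integers, and choose its sign so that $\sum\sgn a_i\le1$. The poles of (\ref{ratkernel}) then lie in $(0,1)$.

\begin{Lem}\label{weights}
Let $w_i=1/a_i$. The series $\kappa_1$ is rational if and only if all $a_i$ are integers, $\sum a_i=0$ and $N$ is odd. In that case
\begin{equation}\label{ratkernel}
\kappa_1(s)=\big(s(s-1)\big)^{(1-\sum\sgn a_i)/2}\prod_{i=1}^N\prod_{j=1}^{|a_i|-1}\Big(s-\frac j{|a_i|}\Big)^{-\sgn a_i}.
\end{equation}
\end{Lem}
\begin{proof}
Apply the Borel transform $s^{-j-1}\mapsto z^j/j!$. It sends $1/(s-\alpha)$ to $e^{\alpha z}$, and by Eq.~(\ref{kernel}) it sends $\kappa_1'/\kappa_1$ to
$$b(z)=\frac{1+e^z}2-(e^z-1)\sum_i\Big(\frac12\coth\frac z{2a_i}-\frac{a_i}z\Big).$$
So $\kappa_1$ is rational if and only if $b(z)$ is a finite sum of exponentials with integer coefficients.

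Suppose that some $a_i$ is not an integer, and take such an $a_i$ of least modulus. The $j$th summand is singular at $z=2\pi\sqrt{-1}\,a_i$ only if $a_i\in a_j\Z$. By minimality, and because no two weights are opposite, this means $a_j=a_i$. Also $e^z\ne1$ at this point. Hence $b$ has a pole, and $\kappa_1$ is not rational.

If all $a_i$ are integers, then
$$b(z)=\frac{1-\sum\sgn a_i}2(1+e^z)-\sum_i\sgn a_i\sum_{j=1}^{|a_i|-1}e^{jz/|a_i|}+\frac{e^z-1}z\sum_ia_i .$$
The last term is a sum of exponentials only if it vanishes. The first coefficient is an integer exactly when $N$ is odd. Eq.~(\ref{ratkernel}) can then be read off.
\end{proof}

\section{Proof of Theorem \ref{equiv}}\label{Sec5}
The degree bound puts each $F_g$ in the ring of Sect.~\ref{Sec2}. It also makes each coefficient of $Z^{-1}V(m)Z$ a polynomial in $m$. Such a polynomial vanishes identically if it vanishes at all integers $m\ge0$. So (b) and (c) are equivalent by Eq.~(\ref{key}), whose proof used no property of $Z$.

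Apply $\prod_{j\in L}\big(\sum_dk_j^d\partial_d\big)$ to $Z^{-1}V(m)Z$, set $t=0$, and take the coefficient of $\eps^{2g-2}$. We use the formula of Lemma~\ref{closed}. The value of $\eps J_-(s)$ at $t=0$ is $H_{0,1}(s)$. Its derivative along $\sum_d k^d\partial_d$ is $H_{0,2}(s,k)$. The term $1/m$ is $H_{0,2}(s,m-s)$. The result is therefore $-\frac12$ times the left hand side of Eq.~(\ref{recursion}). Thus (a) and (b) are equivalent.

By Sect.~\ref{Sec2}, (d) implies (b). For the converse it suffices to show that Eq.~(\ref{recursion}) has at most one solution. The polynomial $H_{g,n+1}$ enters it only through
$$2\,[s^{-1}]\,\kappa_m(s)s^{-2}H_{g,n+1}(m-s,k_L),$$
and all other stable terms $H_{g',n'}$ have $2g'+n'<2g+n+1$. The map $P\mapsto[s^{-1}]\,\kappa_m(s)s^{-2}P(m-s)$ sends $s^j$ to a polynomial in $m$ with leading term $\binom{j+1/2}jm^j$. It is therefore invertible, and the $H_{g,n}$ are determined inductively.

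\vspace{6pt}\noindent
{\bf Remark:} If $\kappa_1$ is rational and $m$ is a positive integer, Lemma~\ref{residue} turns Eq.~(\ref{recursion}) into a finite sum of residues. For $\Omega=\Lambda(1)$ we have instead $\kappa_1(s)=s(1-1/s)^{1-s}/\exp(1)$.

\section{Proof of Theorem \ref{W}}\label{Sec6}
We follow the strategy that Bakalov and Milanov used for simple singularities \cite{BM}. We continue the fields analytically, and use the Virasoro constraints to show that they are regular at the branch point.

\subsection{The root system}
Take the twist (\ref{minimal}), and write $\rho=\kappa_1=\rho^+/\rho^-$ with coprime monic polynomials. By Eq.~(\ref{ratkernel}), the zeros of $\rho^\pm$ lie in $(0,1)$. Rodriguez-Villegas \cite{RV} (see also \cite{Bo}) showed that the integrality in (\ref{cheb}) means that the zeros of $\rho^+(s)$ and of $s\rho^-(s)$ interlace. In particular they are simple, so we may use the notation of Eq.~(\ref{diag}).

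Choose the eigenvectors so that $e=\sum c_\alpha e_\alpha$ with $c_\alpha=c_{1-\alpha}\ne0$. Put $c_{\alpha+j}=c_\alpha\gamma_j(\alpha)$, so that $p[f]=\sum_{k\in I}c_kf(k)p_k$. Let $\fh=\C e_0\oplus E$ be the orthogonal sum with $(e_0,e_0)=1$, and let $e_k$ depend only on $k$ modulo $\Z$. Define
$$\eta(X)=e_0+\sum_{k\in I}\frac{c_k}kX^ke_k,\qquad \theta=X\frac{d}{dX}.$$
The relations $c_1=\rho(1)$ and $c_{k+1}=c_k\rho(k+1)/k$ give the hypergeometric equation
\begin{equation}\label{hyper}
\theta\rho^-(\theta)\,\eta=X\rho^+(\theta+1)\,\eta .
\end{equation}
The map $v\mapsto(v,\eta)$ identifies $\fh$ with its solution space. The exponents at infinity are negative, so $\eta$ and all $\theta^j\eta$ decay there like a negative power of $|X|$.

We use the following facts from \cite[Sects.~2--4]{BH}. The monodromy group is generated by the local monodromies $M_0$ and $M_1$, and it is irreducible. The operator $M_1-1$ has rank one, and the solutions holomorphic at $X=1$ form a hyperplane. The characteristic polynomials at $0$ and $\infty$ are here products of cyclotomic polynomials. Hence the group is conjugate to a group of integer matrices (Levelt's theorem), and it is finite by the interlacing criterion.

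By Eq.~(\ref{second}) and Lemma~\ref{residue},
$$(\theta^{i+1}\eta,\theta^{j+1}\eta)=-\sum_{m\ge1}X^m\,[s^{-1}]\,\kappa_m(s)s^i(m-s)^j,\qquad i,j\ge0.$$
The coefficients are polynomial in $m$, so these functions are rational. The vectors $\theta^{i+1}\eta$ span $\fh$, because Eq.~(\ref{hyper}) has no nonzero constant solution. Hence the monodromy preserves the form on $\fh$. It follows that $M_1$ is the reflection in a vector $\beta$ with $(\beta,\beta)=2$, and that $(v,\eta)$ is holomorphic at $X=1$ for all $v\in\beta^\perp$.

Let $\Delta$ be the orbit of $\beta$. It is finite, spans $\fh$, and is stable under the reflections in its elements. By irreducibility the invariant form is unique up to scale, so $(\beta',\beta'')\in\mathbb Q$ for $\beta',\beta''\in\Delta$. The trace of the product of the two reflections is $\dim\fh-4+(\beta',\beta'')^2$, and it is an integer. Thus $(\beta',\beta'')\in\Z$, and $\Delta$ is a simply laced root system. For the example in the introduction the monodromy group is the Weyl group of $E_8$ \cite{RV,Bo}.

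\subsection{The fields}
Let $\mathcal F$ be the Heisenberg vertex algebra of $\fh$, with Virasoro element $\omega$. The algebra $\cW\subset\mathcal F$ is the intersection of the kernels of the screening operators of the roots \cite[Sect.~2.5]{BM}. For $A_1$ this kernel is the Virasoro algebra. So the kernel for $\beta$ is the subalgebra $\mathcal U$ generated by $\omega$ and $\beta^\perp$. We need only two properties of $\cW$: it lies in $\mathcal U$, and it is stable under $M_0$.

The twisted boson is
$$\Phi(X)=\frac x\eps e_0+\sum_{k\in I}\Big(\eps X^ke_k\frac\partial{\partial p_k}+\frac{kp_k}\eps X^{-k}e_{-k}\Big).$$
For $|X|<|X'|$, the contraction of $\Phi(X)$ with $\Phi(X')$ is $S(X/X')$, where $S(z)=\sum_{k\in I}kz^ke_k\otimes e_{-k}$. If $C$ is the tensor dual to the form on $\fh$, then $S(e^u)-C/u^2$ is holomorphic at $u=0$.

We write the twisted fields $Y(v,X)=\sum_mW_m(v)X^m$, $v\in\mathcal F$, in the coordinate $\log X$. They are determined by $Y(v,X)=(v,\Phi(X))$ for $v\in\fh$, and by the operator product expansion
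\begin{equation}\label{OPE}
Y(v,Xe^u)Y(v',X)=\sum_nu^{-n-1}Y(v_{(n)}v',X).
\end{equation}
Up to an additive constant, $Y(\omega,X)=\frac12\nop{(\Phi,\Phi)}=\sum_{m\in\Z}\cL_mX^m$. This also defines $\cL_m$ for $m<0$. We must show, for $v\in\cW$, that $W_m(v)\wt Z=0$ when $m>0$ and that $W_0(v)\wt Z\in\C\wt Z$.

Conjugation by $e^{A/\eps^2}$ leaves the derivative part of $\Phi$ unchanged. On functions of $t$ this part equals $\eps\sum_n\theta^{n+1}\eta\,\partial_n$. The remaining part becomes $\eps^{-1}(x\eta+\sum_lp_lf_l)$, and the contraction becomes $G$, where
\begin{align*}
f_l(X)&=lX^{-l}e_{-l}+c_l\int_0^1z^{l-1}(\theta\eta)(zX)\,dz,\\
G(X,X')&=S(X/X')+\int_0^1(\theta\eta)(zX)\otimes(\theta\eta)(zX')\,\frac{dz}z .
\end{align*}
Consider the correlators $\wt Z^{-1}Y(v_1,X_1)\cdots Y(v_n,X_n)\wt Z$, defined for $|X_1|<\dots<|X_n|<1$. All statements below refer to a fixed power of $\eps$ and a fixed Taylor coefficient at the base point. By Wick's theorem, such a coefficient is a polynomial in components of $\eta$, $f_l$, $G$ and their derivatives. At coinciding points, $G$ is replaced by its regular part. The correlators are symmetric as meromorphic functions.

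\begin{Lem}\label{regular}
For $v\in\mathcal U$, the function $\wt Z^{-1}Y(v,X)\wt Z$ is holomorphic at $X=1$.
\end{Lem}
\begin{proof}
By Eq.~(\ref{OPE}), it suffices to prove the following claim. If each $v_i$ equals $\omega$ or lies in $\beta^\perp$, then the correlator extends to a small polydisc around $(1,\dots,1)$, with poles only on the diagonals. We use induction on the number of $\omega$'s.

If there is none, the claim follows from the integral formulas for $f_l$ and $G$, since $(v_i,\eta)$ is holomorphic at $1$. Otherwise, by symmetry, let $v_1=\omega$, and let $\mathcal O$ be the product of the other fields. By Theorem~\ref{main},
$$Y(\omega,X_1)\mathcal O\wt Z=\sum_{m<0}X_1^m\cL_m\mathcal O\wt Z+\sum_{m\ge0}X_1^m[\cL_m,\mathcal O]\wt Z+\mathrm{const}\cdot\mathcal O\wt Z.$$
Only finitely many terms of the first sum contribute to a given Taylor coefficient. They are expressed through coefficients of the correlator of $\mathcal O$. For the second sum, use $[\cL_m,\Phi(X)]=-\theta(X^{-m}\Phi(X))$ and the Virasoro relations. Summation over $m$ then gives derivatives of correlators with fewer $\omega$'s, multiplied by rational functions of $X_1/X_i$ with poles only at $X_1=X_i$. The claim follows.
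\end{proof}

Now let $v\in\cW$ and $\varphi(X)=\wt Z^{-1}Y(v,X)\wt Z$. This is a polynomial in components of $\theta^j\eta$, $\theta^jf_l$ and
$$G_{ij}(X)=\partial_u^i\partial_{u'}^j\Big(G(Xe^u,Xe^{u'})-\frac C{(u-u')^2}\Big)\Big|_{u=u'=0}.$$
These functions satisfy
$$(\theta+l)f_l=c_l\,\theta\eta,\qquad\theta G_{ij}=\theta^{i+1}\eta\otimes\theta^{j+1}\eta .$$
Hence $\varphi$ continues along every path in $\C\setminus\{0,1\}$. As $X\to\infty$ in a sector, $\theta^j\eta$ and $\theta^jf_l$ tend to zero, and $G_{ij}$ has a finite limit. Only the fully contracted terms of $\varphi$ survive, and their limit is independent of $x$, $p$ and $\eps$.

Since $M_0$ has finite order, we may assume that $v$ is an eigenvector of $M_0$. Then, for some real $\nu$, the function $X^{-\nu}\varphi$ is single valued and meromorphic near $0$. By Lemma~\ref{regular} it is holomorphic at $1$, so it is single valued and holomorphic on $\C\setminus\{0\}$. As $\varphi$ is bounded at infinity, its expansion has no positive powers of $X$, and its constant term is its limit at infinity. This proves Theorem~\ref{W}.

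\section{More remarks}
The dilaton equation, which is the second part of the main theorem of \cite{GW}, keeps its usual form in the new variables. The forms $\wt t_n$ are linear and $A/\eps^2$ is homogeneous of degree zero. So $(\sum_n\wt t_n\partial_n+\eps\partial_\eps+\frac1{24})Z=0$ becomes
$$\Big(x\frac\partial{\partial x}+\sum_jp_j\frac\partial{\partial p_j}+\sum_j(\bp_j,\nabla_j)+\eps\frac\partial{\partial\eps}+\frac1{24}\Big)\wt Z=0.$$

The substitution (\ref{subst}) is of the kind used in \cite{LYZZ}, and differs from the polynomial substitution of \cite{GW}. As in both of those papers, the constraints determine the Hodge integrals only together with the substitution. This is the content of Theorem~\ref{equiv}. The representing vector in Theorem~\ref{main}(a) is far from unique. For a rational kernel with poles in the strip, Eq.~(\ref{minimal}) gives a canonical choice.

Two questions are not settled here. We do not prove that $\wt Z$ satisfies Hirota equations in the cases (\ref{cheb}), although Theorem~\ref{W} suggests it. Nor do we prove that higher $\cW$-constraints are absent for the other weights of finite type.

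\section*{Appendix}
\subsection*{A.1 A moment problem}
The following is a variant of a classical theorem of Borel and Boas.
\begin{Lem}\label{momentlemma}
For any complex numbers $m_0,m_1,\dots$ there is a rapidly decreasing even sequence $(b_n)_{n\in\Z}$ with $\sum_nb_nn^{2k}=m_k$ for all $k\ge0$.
\end{Lem}
\begin{proof}
We construct $b=\sum_kb^{(k)}$. Let $b^{(0)}_n=m_0\delta_{n,0}$. For $k\ge1$, let $b^{(k)}$ be supported on the points $jM$ with $|j|\le k$, where it takes the values
$$b^{(k)}_{jM}=c\,M^{-2k}(-1)^j\binom{2k}{k+j}.$$
Its moments of order less than $2k$ vanish, and its moment of order $2k$ is $(-1)^k(2k)!\,c$. Choose $c$ so that $b^{(0)}+\dots+b^{(k)}$ has the required moment of order $2k$. This choice does not depend on $M$. Then choose the integer $M$ so large that $\sum_n|b^{(k)}_n|(1+|n|)^{2k-1}\le2^{-k}$. The sum $b$ has the stated properties.
\end{proof}

\subsection*{A.2 Linear independence of the forms (\ref{subst})}
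Suppose that $p[P]+xP(0)=0$ for a nonzero polynomial $P$.

First let the twist be finite. For large $j$, both $P(j+1)$ and $P(K+j)$ are invertible. Hence $c_{j+1}=0$, and $(e,\gamma_j(K)v)=0$ for all $v\in E$. The first equality says that $\rho$ vanishes at a positive integer. Taking $v=K^ne$ in the second shows that $\rho\gamma_j$ has no pole in $0<\re s<1$. So at each pole of $\rho$, the product $\rho(s+1)\cdots\rho(s+j)$ vanishes to at least the order of that pole.

If $\rho$ has $d$ poles, counted with multiplicity, it thus has at least $d+1$ zeros in $\re s\ge1$. By the symmetry $\rho(1-s)=-\rho(s)$, it has as many in $\re s\le0$. But $\rho$ has only $d+1$ zeros, a contradiction.

For the universal twist, the coefficients of $\bp_0$ give $c_{1-\alpha}P(\alpha)=0$ for all $\alpha$. So only finitely many $c_\alpha$ are nonzero. Then $e$ lies in a finite twist, and the previous argument applies.

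\end{document}
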